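\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\HK}{\mathcal H_K}
\newcommand{\Lt}{\mathcal L_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{\mathrm{KL}}

\title{Kernel-based estimation for the partially functional linear model:\\ A short proof of the prediction bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the main theorem of Lv, He and Wang on the partially functional linear model (PFLM). It bounds the squared prediction error of least squares, with a kernel penalty and an $\ell_1$-penalty, by a multiple of $n^{-2r/(2r+1)}+p_0\log(2p)/n$. We derive this bound from two short lemmas, whose only tools are Gaussian concentration and the inequalities of Markov, Jensen and Hoeffding. The proof also gives an explicit value to the small constant in the confidence level, which the original statement leaves unspecified. Two examples show that this constant cannot in general be independent of the sample size and the sparsity, so the original statement needs qualifications of the kind given here.
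\end{abstract}

\section{Introduction}

Functional linear regression predicts a scalar response $Y$ from a random curve $X$ on a compact interval $\mathcal T$, through the integral $\langle X,f^*\rangle_{\Lt}=\int_{\mathcal T}X(t)f^*(t)\,dt$. When a vector $Z\in\RR^p$ of scalar covariates is recorded as well, one obtains the PFLM
\begin{equation}\label{model}
Y=\langle X,f^*\rangle_{\Lt}+Z^T\gamma^*+\varepsilon .
\end{equation}
Here $X$ is centered and square integrable, and $\varepsilon\sim N(0,1)$ is independent of $U=(X,Z)$. The slope $f^*$ lies in a reproducing kernel Hilbert space $\HK$. The support $S_0$ of $\gamma^*$ has at most $p_0$ elements, where $p_0\ge1$. Both $p$ and $p_0$ may grow with the sample size $n$.

\citet{LHW} estimate $(f^*,\gamma^*)$ by doubly penalized least squares, with a kernel penalty of weight $\mu^2$. Their Theorem~1 states that the squared prediction error is at most of order
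\[
n^{-\frac{2r}{2r+1}}+\frac{p_0\log(2p)}{n}
\]
with probability at least $1-2\exp(-n\delta^2\mu^2)$. In this statement $r$ describes an eigenvalue decay and $\delta$ is a suitably small constant. Their approach combines the method of \citet{MvdG} with empirical process theory for kernel classes. That method localizes the estimator and then controls two suprema over the localized class, one for the noise and one for the difference between the empirical and population norms. We follow the numbering and wording of the 2021 arXiv version of their paper, and treat only this theorem.

\subsection{Our Contributions}

The first contribution is a short proof. It rests on two inequalities that hold simultaneously for \emph{all} pairs $(f,\gamma)$, so the estimator never has to be localized. Lemma~\ref{noise} bounds the noise term by projecting the noise vector on one subspace. Lemma~\ref{compare} bounds the population norm by the empirical norm, treating one level set at a time. The theorem then follows by solving a quadratic inequality. The argument uses no entropy or Rademacher bound, no symmetrization or contraction, and no Talagrand-type inequality. It also needs no restricted eigenvalue cone, and only one of the three boundedness assumptions of the original.

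The second contribution is to make the statement precise. If $\delta$ is read as a fixed number, the original statement is false in general, for two separate reasons (Theorem~\ref{lower}). Under its tail condition on $X$, the quantity $\delta^2$ may have to be as small as $1/\log n$. Moreover, a bound that is uniform in $\gamma^*$ with fixed $\delta$ requires $p_0\mu^2=O(1)$. Theorem~\ref{upper} proves the original inequality with a value of $\delta$ that accounts for both effects. It holds for all $n,p,p_0$ with a leading constant depending on $\|\gamma^*\|_1$. It holds uniformly in $\gamma^*$ as soon as the rate is below a small multiple of $1/\log^2(2n)$. Section~\ref{sec:lower} describes the one window in which we do not decide this uniformity.

\subsection{Related Work}

The rate $n^{-2r/(2r+1)}$ for purely functional prediction is due to \citet{CY}. \citet{Kong} treat the high dimensional PFLM through principal components. Among kernel methods, \citet{ZL} use operator concentration for independent $X$ and $Z$, with $p\le n$ and no $\ell_1$-penalty. \citet{WZYW} use peeling for a constrained estimator with Gaussian covariates and functional responses.

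The devices in our proof are known, and what we add is their combination. In Lemma~\ref{noise}, the splitting of the spectrum goes back at least to \citet{Men}. The use of Gaussian isoperimetry to free the confidence level from the Lasso parameter comes from \citet{BLT}. The bound for one level set in Lemma~\ref{compare} is a margin bound. It joins the sampling argument of \citet{SFBL}, which is Maurey's method, to the Gaussian PAC-Bayesian argument of \citet{LST} and \citet{McA}. Sampling at several scales was used for the restricted isometry property by \citet{Bou} and \citet{HR}, and PAC-Bayesian lower bounds for empirical norms appear in \citet{Oli}. For bounded classes, inequalities like Lemma~\ref{compare} follow from the optimistic rates of \citet{SST}. We assume none of these results.

\subsection{Paper organization}

Section~\ref{sec:2} fixes the notation and defines the estimator. Section~\ref{sec:3} states the upper bound and the lower bounds that delimit it, and Section~\ref{sec:4} concludes. The theorems are proved in Appendix~A and the two lemmas in Appendix~B.

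\section{Problem Statement and Method}\label{sec:2}

\subsection{Notation}

We observe independent copies $(Y_i,U_i)$, $i=1,\dots,n$, of $(Y,U)$. Let $P$ be the law of $U$ and $P_n$ the empirical law. A pair $g=(f,\gamma)\in\mathcal G:=\HK\times\RR^p$ also denotes the function $g(U)=\langle X,f\rangle_{\Lt}+Z^T\gamma$, and $g^*=(f^*,\gamma^*)$. We write $\|\cdot\|$ for the norm of $L_2(P)$. On $\RR^n$ we use $\langle a,b\rangle_n=n^{-1}\sum_ia_ib_i$ and its norm $\|\cdot\|_n$, identifying a function with its values at the $U_i$.

The constants $c,M,M_0,M_1,\dots$, and those hidden in $\lesssim$ and $\asymp$, depend only on the constants in Conditions A--D and in \eqref{tuning} below, and on an upper bound for $\|f^*\|_K$. In particular they do not depend on $n$, $p$, $p_0$ or $\gamma^*$.

\subsection{Kernel Method}

Let $K$ be a Mercer kernel on $\mathcal T$ and $C$ the covariance function of $X$, with integral operators $L_K$ and $L_C$. Let $s_1\ge s_2\ge\cdots$ be the positive eigenvalues of $L_K^{1/2}L_CL_K^{1/2}$. We work with the random element $W=L_KX$ of $\HK$, which satisfies
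\[
\langle X,f\rangle_{\Lt}=\langle W,f\rangle_K\quad(f\in\HK),\qquad \|W\|_K=\|L_K^{1/2}X\|_{\Lt}.
\]
The operator $L_K^{1/2}$ maps $(\ker L_K)^\perp$ isometrically onto $\HK$ and sends $L_K^{1/2}X$ to $W$. Hence the covariance operator of $W$ has the same positive eigenvalues $s_\ell$. We denote the corresponding orthonormal eigenfunctions in $\HK$ by $\psi_\ell$.

\subsection{Regularized Estimation}

The estimator $\widehat g=(\widehat f,\widehat\gamma)$ is any minimizer over $\mathcal G$ of
\begin{equation}\label{method}
\frac1n\sum_{i=1}^n\big(Y_i-g(U_i)\big)^2+\mu^2\|f\|_K^2+\lambda\|\gamma\|_1 .
\end{equation}

\section{Main Results: Prediction Rates}\label{sec:3}

\subsection{Upper Bounds}

Let $h_j\in\HK$ minimize $\|Z_j-\langle X,h\rangle_{\Lt}\|$ over $h\in\HK$. Put $\Pi=(\langle X,h_j\rangle_{\Lt})_{j\le p}$ and $\widetilde Z=Z-\Pi$. The conditions are those of \citet{LHW}.

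\medskip
\noindent{\bf Condition A} (Eigenvalues). The eigenvalues of $\E[\widetilde Z\widetilde Z^T]$ are at least $\Lambda_{\min}^2>0$, and those of $\E[\Pi\Pi^T]$ are at most $\Lambda_{\max}^2$.

\noindent{\bf Condition B} (Design). For every $j$, $|Z_j|\le C_z$, $|\Pi_j|\le C_\pi$ and $\|h_j\|_K\le C_h$.

\noindent{\bf Condition C} (Light tail). For every $t>0$, $\PP(\|W\|_K\ge t)\le c_1e^{-c_2t^2}$.

\noindent{\bf Condition D} (Eigenvalue decay). For some $r>1/2$, $s_\ell\asymp\ell^{-2r}$.
\medskip

We use only the first bound of Condition B and the upper bound in Condition D. Since $\widetilde Z$ is orthogonal to every $\langle X,f\rangle_{\Lt}$, we have $\|g\|^2=\|\widetilde Z^T\gamma\|^2+\|\Pi^T\gamma+\langle X,f\rangle_{\Lt}\|^2$. Condition A and the triangle inequality therefore give
\begin{equation}\label{orth}
\|\gamma\|_2\le\|g\|/\Lambda_{\min},\qquad \|\langle X,f\rangle_{\Lt}\|+\|Z^T\gamma\|\lesssim\|g\|\qquad(g\in\mathcal G).
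\end{equation}

The tuning parameters have the original orders, with the constant in $\lambda$ taken large enough, as usual for the Lasso:
\begin{equation}\label{tuning}
\mu\asymp n^{-\frac r{2r+1}}+\sqrt{\log(2p)/n},\qquad 10C_z\sqrt{\log(2p)/n}\le\lambda\lesssim\sqrt{\log(2p)/n}.
\end{equation}
Define
\[
R^2=\mu^2+p_0\lambda^2\asymp n^{-\frac{2r}{2r+1}}+\frac{p_0\log(2p)}n,\qquad \tau=\log(e+1/\lambda)\lesssim\log(2n),
\]
and
\[
\kappa=1+\sup_{\|f\|_K=1}\frac{\E\langle X,f\rangle_{\Lt}^4}{\E\langle X,f\rangle_{\Lt}^2+\mu^2}.
\]
Condition C always gives $\kappa\lesssim\tau$; see \eqref{kappa}. Often $\kappa$ is bounded. If $\|W\|_K\le b$, then $\kappa\le1+b^2$. If $\E\langle X,f\rangle_{\Lt}^4\le b\,(\E\langle X,f\rangle_{\Lt}^2)^2$ for all $f$, as assumed by \citet{CY}, then $\kappa\le1+bs_1$. The latter case includes every Gaussian $X$.

\begin{thm}\label{upper}
Assume Conditions A--D and \eqref{tuning}. There are constants $c,M>0$ such that, with probability at least $1-2\exp(-n\delta^2\mu^2)$,
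\begin{equation}\label{bound}
\|\widehat g-g^*\|^2\le M\,\Gamma^2\Big(n^{-\frac{2r}{2r+1}}+\frac{p_0\log(2p)}n\Big)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\tau R\le c$, with $\Gamma=1$ and $\delta^2=c/(\kappa+p_0\mu^2)$;
\item[(ii)] $n,p,p_0$ are arbitrary, with $\Gamma=1+\|\gamma^*\|_1$ and $\delta^2=c/\kappa$.
\end{enumerate}
\end{thm}

When $\kappa$ is bounded, $\delta$ is a fixed constant in (ii), and also in (i) if $p_0\mu^2=O(1)$. For comparison, the theorem of \citet{MvdG} assumes $p_0\lambda=O(1)$. In that range $R^2\lesssim\lambda$ and $p_0\mu^2=O(1)$, so (i) applies as soon as $\lambda$ is small. Part (i) also reaches much further, up to $p_0$ of order $n/(\log(2p)\log^2n)$.

\subsection{Lower Bounds}\label{sec:lower}

The next result explains the form of $\delta$. It plays no role in the proof of Theorem~\ref{upper}.

\begin{thm}\label{lower}
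Let $r=2$ and assume \eqref{tuning}. The following examples satisfy Conditions A--D, with constants independent of $n,p,p_0$.
\begin{enumerate}
\item[(a)] There is a fixed model with $p=p_0=1$ such that, for all $M,\delta>0$,
\[
\PP\big(\|\widehat g-g^*\|^2>MR^2\big)>2\exp(-n\delta^2\mu^2)\quad\text{for infinitely many }n.
\]
For the same design and all large $n$, some $f^*$ with $\|f^*\|_K=1$ makes this probability at least $\exp(-M'n\mu^2/\log n)$, where $M'$ depends on $M$.
\item[(b)] Let $p_0$ be a power of two with $2\le p_0\le p$. There is a design with Gaussian $X$ such that every estimator satisfies
\[
\PP\big(\|\widehat g-g^*\|^2\ge p_0\big)\ge\tfrac12e^{-2n/p_0}
\]
for $f^*=0$ and some $\gamma^*\in\{-1,0,1\}^p$ with $p_0$ nonzero entries.
\end{enumerate}
\end{thm}

By (a), Conditions A--D alone do not permit a fixed $\delta$, and the order $\delta^2\asymp1/\log n$ cannot be improved. In (b), $R^2=o(p_0)$ when $\mu\to0$. A bound that is uniform in $\gamma^*$ then forces $n\delta^2\mu^2\le2n/p_0+\log4$. Thus neither term of $\kappa+p_0\mu^2$ can be dropped in Theorem~\ref{upper}(i), and a fixed $\delta$ requires $p_0\mu^2=O(1)$.

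Conversely, $p_0\mu^2=O(1)$ implies $\tau R\to0$ whenever $\log(2p)=o(n^{1/(2r+1)}/\log^2n)$. For such $p$, which include all powers of $n$, part (i) covers the whole sparsity range that (b) leaves possible. For larger $p$ there is a window in which $p_0\mu^2=O(1)$ but $\tau R>c$. There we prove \eqref{bound} only with $\Gamma=1+\|\gamma^*\|_1$, and we do not know whether this factor can be removed. Uniform norm comparisons for bounded designs are known to lose a logarithm in general \citep{BLLMR}.

\section{Conclusion}\label{sec:4}

The prediction bound for the PFLM follows from one projection of the noise and one comparison of level sets. Both arguments are global, so the two penalties interact only in a final quadratic inequality. The proof also identifies how the confidence level depends on the tails of $X$ and on the sparsity, and Theorem~\ref{lower} shows that both dependences are real.

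\appendix

\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{upper}}

Since $r>1/2$, $\tau\lesssim\log(2n)$ and $n\mu^2\gtrsim n^{1/(2r+1)}$, the choice \eqref{tuning} gives
\begin{equation}\label{orders}
n^{-1/2}\lesssim\lambda\lesssim\mu,\qquad \mu^2\lesssim\lambda+\lambda^2,\qquad 1\le\tau^3\lesssim n\mu^2 .
\end{equation}
For $g=(f,\gamma)$ put $N(g)^2=\|g\|_n^2+\mu^2\|f\|_K^2$. From now on $\varepsilon$ denotes the vector $(\varepsilon_1,\dots,\varepsilon_n)$. The following two lemmas are proved in Appendix~B.

\begin{lem}\label{noise}
With probability at least $1-e^{-n\mu^2}$,
\[
\langle\varepsilon,g\rangle_n\le M_0\,\mu N(g)+\tfrac14\lambda\|\gamma\|_1\qquad\text{for all }g\in\mathcal G .
\]
\end{lem}

\begin{lem}\label{compare}
Let $\lambda\le1$ and $\eta\ge\tau\lambda$, and put $V=\kappa\mu^{-2}+\eta^{-2}$. With probability at least $1-e^{-n/V}$,
\[
\|g\|\le M_1\big(N(g)+\eta\|\gamma\|_1\big)\qquad\text{for all }g\in\mathcal G ,
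\]
where $M_1$ does not depend on $\eta$.
\end{lem}

Let $g=(f,\gamma)=\widehat g-g^*$, and set
\[
N=N(g),\qquad Q=N^2+\lambda\|\gamma\|_1,\qquad D=\min\{\|\gamma_{S_0}\|_1,\|\gamma^*\|_1\}.
\]
The triangle inequality gives $\|\gamma^*\|_1-\|\widehat\gamma\|_1\le2D-\|\gamma\|_1$. Comparing the values of \eqref{method} at $\widehat g$ and $g^*$, we get
\[
Q\le2\langle\varepsilon,g\rangle_n-2\mu^2\langle f^*,f\rangle_K+2\lambda D .
\]
On the event of Lemma~\ref{noise}, the first two terms on the right add up to at most
\[
2(M_0+\|f^*\|_K)\mu N+\tfrac12\lambda\|\gamma\|_1\le\tfrac12Q+2(M_0+\|f^*\|_K)^2\mu^2 .
\]
Also $\lambda D\le\lambda\sqrt{p_0}\|\gamma\|_2\le R\|g\|/\Lambda_{\min}$ by \eqref{orth}. Hence
\begin{equation}\label{basic}
Q\le M_2\mu^2+4\lambda D\le M_2R^2+4R\|g\|/\Lambda_{\min}.
\end{equation}

\emph{Case (i).} Let $c_0=\min\{1,\Lambda_{\min}/(8M_1)\}$ and $\eta=c_0\lambda/R$. If $\tau R\le c\le c_0$, then $\lambda\le1$ and $\eta\ge\tau\lambda$. Lemma~\ref{compare} gives $\|g\|\le M_1(\sqrt Q+c_0Q/R)$, and \eqref{basic} becomes
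\[
Q\le M_2R^2+4M_1R\sqrt Q/\Lambda_{\min}+Q/2 .
\]
Thus $Q\lesssim R^2$, and so $\|g\|\lesssim R$. Since $\mu^2\lesssim\lambda$, we have $V\lesssim(\kappa+p_0\mu^2)/\mu^2$, which yields the stated probability for small enough $c$.

\emph{Case (ii).} If $\lambda\le1$, the first inequality in \eqref{basic} gives $Q\lesssim\Gamma\lambda$, so $\|\gamma\|_1\lesssim\Gamma$. Apply Lemma~\ref{compare} with $\eta=2\sqrt\lambda\ge\tau\lambda$, for which $V\lesssim\kappa/\mu^2$. Together with \eqref{basic}, it gives
\[
\|g\|^2\lesssim N^2+\lambda\|\gamma\|_1^2\lesssim\Gamma Q\lesssim\Gamma(R^2+R\|g\|),
\]
whence $\|g\|\lesssim\Gamma R$. If $\lambda>1$, then $\mu\asymp\lambda$ and $Q\lesssim\Gamma\lambda^2$, and we obtain directly $\|g\|\le\sqrt{s_1}\|f\|_K+C_z\|\gamma\|_1\lesssim\Gamma\lambda\le\Gamma R$. \qed

\subsection{Proof of Theorem \ref{lower}}

On $\mathcal T=[0,1]$ let $\phi_\ell(t)=\sqrt2\cos(\ell\pi t)$ and $K(s,t)=\sum_{\ell\ge1}\ell^{-2}\phi_\ell(s)\phi_\ell(t)$. The functions $\psi_\ell=\phi_\ell/\ell$ form an orthonormal basis of $\HK$; write $f_\ell=\langle f,\psi_\ell\rangle_K$. In both examples $Z$ is centered and independent of $X$, with entries $\pm1$ and identity covariance. Conditions A and B then hold with $\Pi=0$, and $\|g\|^2=\sum_\ell s_\ell f_\ell^2+\|\gamma\|_2^2$.

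(a) Take $p=1$ and $\gamma^*=1$, so that $R^2\asymp\mu^2\asymp n^{-4/5}$. Let $I$ be a random index with $\PP(I=\ell)=q_\ell=a\ell^{-4}/\log(2\ell)$, where $a$ normalizes. Let $X=\pm I\sqrt{\log(2I)}\,\phi_I$, with an independent random sign. Then $\E\|X\|_{\Lt}^2<\infty$ and $W=\pm\sqrt{\log(2I)}\,\psi_I$. Hence $s_\ell=a\ell^{-4}$ and $\E\exp(\|W\|_K^2)=\sum_\ell2\ell q_\ell<\infty$, which gives Conditions C and D.

If the index $\ell$ is never drawn, then $f_\ell$ enters \eqref{method} only through the penalty, so $\widehat f_\ell=0$. Therefore, for $\ell\ge2$,
\[
\PP\big(\|\widehat g-g^*\|^2\ge a\ell^{-4}(f_\ell^*)^2\big)\ge(1-q_\ell)^n\ge e^{-2nq_\ell}.
\]
Let $\ell_k=2^{k^4}$ and $f^*=\sum_{k\ge1}k^{-1}\psi_{\ell_k}$. At $n=\lceil(k^3\ell_k^4)^{5/4}\rceil$ and $\ell=\ell_k$, we have $a\ell^{-4}(f^*_\ell)^2\asymp kR^2$ and $q_\ell\asymp\mu^2/k$. Letting $k\to\infty$ proves the first claim. For the second, take $f^*=\psi_\ell$ with the largest $\ell$ such that $a\ell^{-4}>MR^2$. Then $q_\ell$ is of order $\mu^2/\log n$.

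(b) Let $X=\sum_\ell\ell^{-1}\xi_\ell\phi_\ell$ with independent standard normal $\xi_\ell$. Then $s_\ell=\ell^{-4}$ and $\E\exp(\|W\|_K^2/4)<\infty$. Let $(Z_1,\dots,Z_{p_0})$ be a random sign times a uniformly chosen row of the Sylvester--Hadamard matrix of order $p_0$. Let the other $Z_j$ be independent random signs. Consider $f^*=0$ and the two vectors $\gamma^*=\pm(1,\dots,1,0,\dots,0)$ with $p_0$ nonzero entries.

Every row except the first sums to zero. With probability $(1-1/p_0)^n\ge e^{-2n/p_0}$ the first row is never drawn, and then $Y_i=\varepsilon_i$ for all $i$ under both parameters. These parameters are at distance $2\sqrt{p_0}$, so on this event any estimate is at distance at least $\sqrt{p_0}$ from one of them. This proves (b). The obstruction is the familiar one from compressed sensing \citep{CRT}. \qed

\section{Proofs of the Lemmas}

Besides Markov's inequality and the Gaussian tail bound, we use three standard facts.
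\begin{enumerate}
\item[(F1)] \emph{Gaussian concentration} \citep[Chapter 2]{Led}. If $\mathcal A\subset\RR^n$ is closed and $\PP(\varepsilon\in\mathcal A)\ge1/2$, then the Euclidean distance from $\varepsilon$ to $\mathcal A$ exceeds $s>0$ with probability at most $\frac12e^{-s^2/2}$.
\item[(F2)] \emph{Hoeffding's inequality} \citep{Hoe}. An average of $m$ independent variables with values in $[-b,b]$ differs from its mean by more than $s>0$ with probability at most $2\exp(-ms^2/(2b^2))$.
\item[(F3)] \emph{Jensen's inequality.} For probability measures $\rho\ll\pi$ and bounded measurable $\Phi$, we have $\int\Phi\,d\rho\le\KL(\rho,\pi)+\log\int e^\Phi d\pi$, where $\KL(\rho,\pi)=\int\log(d\rho/d\pi)\,d\rho$.
\end{enumerate}

\subsection{Proof of Lemma \ref{noise}}

Let $d=\lceil n\mu^2\rceil$, and let $W_i'$ be the component of $W_i$ orthogonal to $\psi_1,\dots,\psi_d$. Put $\zeta_i=\min\{1,\|W_i'\|_K^2/(n\mu^2)\}$. By Condition D,
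\[
\E\zeta_i\le\frac1{n\mu^2}\sum_{\ell>d}s_\ell\lesssim(n\mu^2)^{-2r}\lesssim\mu^2 .
\]
Since $e^x\le1+2x$ on $[0,1]$, we have $\E\exp(\sum_i\zeta_i)\le\exp(2n\E\zeta_1)$. By Markov's inequality, $d+\sum_i\zeta_i\le M_3n\mu^2$ with probability at least $1-\frac12e^{-n\mu^2}$. We condition on a design with this property.

Consider the subspace of $\RR^n$ spanned by the $d$ vectors $(\langle W_i,\psi_\ell\rangle_K)_{i\le n}$, $\ell\le d$, and by the coordinate vectors of those $i$ with $\zeta_i=1$. Let $\varepsilon'$ be the orthogonal projection of $\varepsilon$ on it, and $\varepsilon''=\varepsilon-\varepsilon'$. By Cauchy--Schwarz, every $g\in\mathcal G$ satisfies
\[
\langle\varepsilon,g\rangle_n\le\sqrt T\,N(g)+\|\gamma\|_1\max_j|\langle\varepsilon'',Z_j\rangle_n|,\qquad
T:=\|\varepsilon'\|_n^2+\frac1{\mu^2}\Big\|\frac1n\sum_i\varepsilon_i''W_i\Big\|_K^2 .
\]
The choice of the subspace gives $\sum_i\varepsilon_i''W_i=\sum_{\zeta_i<1}\varepsilon_i''W_i'$. Since the covariance of $\varepsilon''$ is at most the identity,
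\[
\E T\le\frac{d+\#\{i:\zeta_i=1\}}n+\frac1n\sum_{\zeta_i<1}\zeta_i\le M_3\mu^2 .
\]
So $T\le4M_3\mu^2$ with probability at least $3/4$. Each $\langle\varepsilon'',Z_j\rangle_n$ is a centered normal variable with variance at most $C_z^2/n$. By \eqref{tuning}, the maximum over $j$ exceeds $\lambda/4$ with probability at most $2p\exp(-n\lambda^2/(32C_z^2))\le1/4$. Hence $\varepsilon$ belongs with probability at least $1/2$ to the closed set
\[
\mathcal A=\big\{v\in\RR^n:\ \langle v,g\rangle_n\le2\sqrt{M_3}\,\mu N(g)+\tfrac14\lambda\|\gamma\|_1\ \text{ for all }g\in\mathcal G\big\}.
\]
By (F1), with probability at least $1-\frac12e^{-n\mu^2}$ some $v\in\mathcal A$ satisfies $\|\varepsilon-v\|_n\le\sqrt2\,\mu$. The lemma follows with $M_0=2\sqrt{M_3}+\sqrt2$. \qed

\subsection{Proof of Lemma \ref{compare}}

Put $B^2=4\tau/c_2$, so that $\PP(\|W\|_K>B)\le c_1e^{-4\tau}\le c_1\lambda^4$. For $\|f\|_K=1$, Cauchy--Schwarz gives $\E\langle W,f\rangle_K^4\le B^2\E\langle W,f\rangle_K^2+(c_1\E\|W\|_K^8)^{1/2}\lambda^2$. Thus, for any value of $\lambda$,
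\begin{equation}\label{kappa}
\kappa\lesssim\tau .
\end{equation}
By homogeneity it suffices to prove $\|g\|^2\lesssim\|g\|_n^2+1$ on the set
\[
\mathcal B=\{g\in\mathcal G:\ \mu\|f\|_K\le1,\ \eta\|\gamma\|_1\le1\}.
\]

\emph{Step 1: one level set.} Fix $\theta,t>0$. We claim that, with probability at least $1-e^{-t}$,
\begin{equation}\label{level}
P(|g|>3\theta)\lesssim P_n(|g|>\theta)+\frac1{\tau\theta^2}+\frac tn+\lambda^4\qquad\text{for all }g\in\mathcal B .
\end{equation}
The idea is to approximate each $g$ by a random predictor whose law is close to one fixed law.

Let $\sigma=\theta/(6B\sqrt\tau)$ and $m=\lfloor64C_z^2\tau/(\eta\theta)^2\rfloor$. Write $u=(w,z)$ for a value of $(W,Z)$, and $w_\ell,f_\ell$ for coordinates in an orthonormal basis of $\HK$. Given $\omega=((\xi_\ell)_{\ell\ge1},a_1,\dots,a_m)$, with real $\xi_\ell$ and with $a_k$ among the $2p$ signed coordinate vectors of $\RR^p$, define
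\[
G_\omega(u)=\sigma\sum_\ell\xi_\ell w_\ell+\frac1{\eta m}\sum_{k=1}^mz^Ta_k .
\]
A divergent series or an empty average is read as zero.

Under the fixed law $\pi$, the components of $\omega$ are independent, with $\xi_\ell\sim N(0,1)$ and $a_k$ uniform. For $g\in\mathcal B$, let $\rho_g$ make them independent, with $\xi_\ell\sim N(f_\ell/\sigma,1)$ and with $a_k$ of mean $\eta\gamma$. This is possible because $\|\eta\gamma\|_1\le1$. By \eqref{orders} and $\eta\ge\tau\lambda$,
\begin{equation}\label{kl}
\KL(\rho_g,\pi)\le\frac{\|f\|_K^2}{2\sigma^2}+m\log(2p)\lesssim\frac{\tau^2}{\mu^2\theta^2}+\frac{\tau n\lambda^2}{\eta^2\theta^2}\lesssim\frac n{\tau\theta^2}.
\end{equation}

Fix $u$ with $\|w\|_K\le B$. Under $\rho_g$, the first term of $G_\omega(u)$ is normal with mean $\langle w,f\rangle_K$ and variance at most $\theta^2/(36\tau)$. It misses its mean by more than $\theta/2$ with probability at most $2e^{-4\tau}$. The same bound holds for the second term and $z^T\gamma$. For $m\ge1$ this is (F2), since then $m\ge32C_z^2\tau/(\eta\theta)^2$. For $m=0$ it holds because $|z^T\gamma|\le C_z/\eta<\theta/2$. Thus $\rho_g(|G_\omega(u)-g(u)|>\theta)\le4\lambda^4$.

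Set $E_\omega=\{u:\|w\|_K\le B,\ |G_\omega(u)|>2\theta\}$. The last bound and Fubini's theorem give
\begin{equation}\label{sandwich}
\begin{aligned}
\int P(E_\omega)\,d\rho_g&\ge P(|g|>3\theta)-(c_1+4)\lambda^4,\\
\int P_n(E_\omega)\,d\rho_g&\le P_n(|g|>\theta)+4\lambda^4 .
\end{aligned}
\end{equation}
Let $\Phi(\omega)=\frac n2P(E_\omega)-nP_n(E_\omega)$. For fixed $\omega$ the count $nP_n(E_\omega)$ is binomial, so
\[
\E e^{\Phi(\omega)}=e^{nP(E_\omega)/2}\big(1-(1-e^{-1})P(E_\omega)\big)^n\le1 .
\]
By Markov's inequality, $\int e^\Phi d\pi\le e^t$ with probability at least $1-e^{-t}$. This event does not depend on $g$. On it, (F3) gives $\int\Phi\,d\rho_g\le\KL(\rho_g,\pi)+t$ for all $g\in\mathcal B$. Inserting \eqref{kl} and \eqref{sandwich} proves \eqref{level}.

\medskip
\emph{Step 2: summing the levels.} For $g\in\mathcal B$, the definition of $\kappa$, the bound $|Z^T\gamma|\le C_z/\eta$ and \eqref{orth} give
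\begin{equation}\label{fourth}
\E g(U)^4\le8\kappa\mu^{-2}\big(\|\langle X,f\rangle_{\Lt}\|^2+1\big)+8C_z^2\eta^{-2}\|Z^T\gamma\|^2\le M_4V(\|g\|^2+1).
\end{equation}
Let $J$ be the least positive integer with $9^J\ge2M_4V$. By \eqref{orders}, \eqref{kappa} and $\lambda\le1$, we have $1\lesssim V\lesssim\min\{\tau/\lambda^2,\,n/\tau^2\}$. Hence $9^J\lesssim V$ and $J\lesssim\tau$.

Apply \eqref{level} at the levels $\theta=3^k$, $0\le k<J$, with $t=n/V+\log J$. All $J$ inequalities hold with probability at least $1-e^{-n/V}$. Multiply the $k$th by $9^k$ and add, using $\sum_{k\ge0}9^k\one\{|x|>3^k\}\le\frac98x^2$. This gives
\[
\sum_{k<J}9^kP(|g|>3^{k+1})\lesssim\|g\|_n^2+\frac J\tau+V\Big(\frac tn+\lambda^4\Big)\lesssim\|g\|_n^2+1 .
\]
Finally, every real $x$ satisfies
\[
x^2\le9+81\sum_{k<J}9^k\one\{|x|>3^{k+1}\}+9^{-J}x^4 .
\]
Put $x=g(U)$ and take expectations. By \eqref{fourth}, the last term contributes at most $\frac12(\|g\|^2+1)$. Therefore $\|g\|^2\lesssim\|g\|_n^2+1$ on $\mathcal B$. \qed

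\begin{thebibliography}{19}

\bibitem[Bellec et~al.(2018)]{BLT}
P.~Bellec, G.~Lecu\'e, and A.~Tsybakov.
Slope meets Lasso: improved oracle bounds and optimality.
\emph{Annals of Statistics}, 46:3603--3642, 2018.

\bibitem[B{\l}asiok et~al.(2019)]{BLLMR}
J.~B{\l}asiok, P.~Lopatto, K.~Luh, J.~Marcinek, and S.~Rao.
An improved lower bound for sparse reconstruction from subsampled Walsh matrices.
arXiv:1903.12135, 2019.

\bibitem[Bourgain(2014)]{Bou}
J.~Bourgain.
An improved estimate in the restricted isometry problem.
In \emph{Geometric Aspects of Functional Analysis}, pages 65--70. Springer, 2014.

\bibitem[Cai and Yuan(2012)]{CY}
T.~Cai and M.~Yuan.
Minimax and adaptive prediction for functional linear regression.
\emph{Journal of the American Statistical Association}, 107:1201--1216, 2012.

\bibitem[Cand\`es et~al.(2006)]{CRT}
E.~Cand\`es, J.~Romberg, and T.~Tao.
Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information.
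\emph{IEEE Transactions on Information Theory}, 52:489--509, 2006.

\bibitem[Haviv and Regev(2015)]{HR}
I.~Haviv and O.~Regev.
The restricted isometry property of subsampled Fourier matrices.
arXiv:1507.01768, 2015.

\bibitem[Hoeffding(1963)]{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Kong et~al.(2016)]{Kong}
D.~Kong, K.~Xue, F.~Yao, and H.~Zhang.
Partially functional linear regression in high dimensions.
\emph{Biometrika}, 103:147--159, 2016.

\bibitem[Langford and Shawe-Taylor(2002)]{LST}
J.~Langford and J.~Shawe-Taylor.
PAC-Bayes \& margins.
In \emph{Advances in Neural Information Processing Systems 15}, 2002.

\bibitem[Ledoux(2001)]{Led}
M.~Ledoux.
\emph{The Concentration of Measure Phenomenon}.
American Mathematical Society, 2001.

\bibitem[Lv et~al.(2021)]{LHW}
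S.~Lv, X.~He, and J.~Wang.
Kernel-based estimation for partially functional linear model: Minimax rates and randomized sketches.
arXiv:2110.09042, 2021. Journal version: \emph{Journal of Machine Learning Research}, 24(55):1--38, 2023.

\bibitem[McAllester(2003)]{McA}
D.~McAllester.
Simplified PAC-Bayesian margin bounds.
In \emph{Conference on Learning Theory}, pages 203--215, 2003.

\bibitem[Mendelson(2002)]{Men}
S.~Mendelson.
Geometric parameters of kernel machines.
In \emph{Conference on Learning Theory}, pages 29--43, 2002.

\bibitem[M\"uller and van~de Geer(2015)]{MvdG}
P.~M\"uller and S.~van~de Geer.
The partial linear model in high dimensions.
\emph{Scandinavian Journal of Statistics}, 42:580--608, 2015.

\bibitem[Oliveira(2016)]{Oli}
R.~Oliveira.
The lower tail of random quadratic forms with applications to ordinary least squares.
\emph{Probability Theory and Related Fields}, 166:1175--1194, 2016.

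\bibitem[Schapire et~al.(1998)]{SFBL}
R.~Schapire, Y.~Freund, P.~Bartlett, and W.~S. Lee.
Boosting the margin: a new explanation for the effectiveness of voting methods.
\emph{Annals of Statistics}, 26:1651--1686, 1998.

\bibitem[Srebro et~al.(2010)]{SST}
N.~Srebro, K.~Sridharan, and A.~Tewari.
Optimistic rates for learning with a smooth loss.
arXiv:1009.3896, 2010.

\bibitem[Wang et~al.(2022)]{WZYW}
D.~Wang, Z.~Zhao, Y.~Yu, and R.~Willett.
Functional linear regression with mixed predictors.
\emph{Journal of Machine Learning Research}, 23, 2022.

\bibitem[Zhang and Lei(2023)]{ZL}
H.~Zhang and X.~Lei.
Growing-dimensional partially functional linear models: non-asymptotic optimal prediction error.
\emph{Physica Scripta}, 98:095216, 2023.

\end{thebibliography}

\end{document}
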